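\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{cor}{Corollary 1}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cl}{\operatorname{curl}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GLD}{\mathcal{G}_{LD}^{\eps,s}}
\newcommand{\En}{\mathcal{E}^{\eps,s}}

\title{Convergence of the Lawrence-Doniach Energy near $H_{c_1}$\\ for Arbitrary Interlayer Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the Gamma-limit of the Lawrence-Doniach energy of a layered superconductor in a bounded cylinder, when the coherence length $\eps$ and the interlayer distance $s$ tend to zero at arbitrary relative rates. The applied field is of order $|\ln\eps|$ and may point in any direction. The limit depends on the rates only through $\theta=\lim\min\{1,\ln s/\ln\eps\}\in[0,1]$, and different values of $\theta$ give different limits. In particular, the functional derived by Peng under the assumption $s|\ln\eps|\to\infty$ is the Gamma-limit if and only if $|\ln s|=o(|\ln\eps|)$. Recovery sequences are obtained by multiplying independent random translates of single vortex loops.
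\end{abstract}

\section{Introduction}

The model of Lawrence and Doniach \cite{LD} represents a layered superconductor by a family of parallel planes. Each plane carries a two-dimensional Ginzburg-Landau energy and interacts with its neighbors through a Josephson term. There are two small lengths, the radius $\eps$ of a vortex core inside a plane and the distance $s$ between planes. We study how their competition shapes the macroscopic energy of a bounded sample, for applied fields of the order of the first critical field $H_{c_1}\sim|\ln\eps|$.

\subsection{The energy functional}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, $D=\Omega\times(0,L)$ and $s=L/N$. A hat denotes the first two components of a vector or an operator. We write $\cl\hat v=\partial_1v^2-\partial_2v^1$, and $(a,b)=\operatorname{Re}(a\bar b)$ for $a,b\in\C$. A configuration consists of order parameters $u_0,\dots,u_N\in H^1(\Omega;\C)$ and a magnetic potential $\vec A\in H^1_{loc}(\R^3;\R^3)$. Set
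\[
\hat A_n=\hat A(\cdot,ns),\qquad A^3_n=\frac1s\int_{ns}^{(n+1)s}A^3\,dx_3,
\]
\[
\hat\nabla_Au_n=\hat\nabla u_n-\imath\hat A_nu_n,\qquad
\partial^s_Au_n=\frac{u_{n+1}-u_ne^{\imath sA^3_n}}{s}.
\]
Given a fixed Josephson penetration depth $\lambda>0$ and a constant applied field $\vec H_{ex}\in\R^3$, the Lawrence-Doniach energy is
\begin{equation}\label{LD}
\GLD(\{u_n\},\vec A)=\En(\{u_n\},\vec A)+\frac12\int_{\R^3}|\nabla\times\vec A-\vec H_{ex}|^2dx,
\end{equation}
where
\[
\En(\{u_n\},\vec A)=s\sum_{n=0}^N\int_\Omega\Big[\frac12|\hat\nabla_Au_n|^2+\frac{(1-|u_n|^2)^2}{4\eps^2}\Big]d\hat x
+\frac{s}{2\lambda^2}\sum_{n=0}^{N-1}\int_\Omega|\partial^s_Au_n|^2d\hat x .
\]

The energy is gauge invariant, and we use the Coulomb gauge of \cite{BK}. Fix smooth divergence-free fields $\vec a_k$ with $\nabla\times\vec a_k=\vec e_k$, and let $\vec a[\vec H]=\sum_{k=1}^3H_k\vec a_k$. Let $\check H^1\subset L^6(\R^3;\R^3)$ be the completion of $C_c^\infty(\R^3;\R^3)$ in the norm $\|\nabla\vec B\|_{L^2}$. For divergence-free $\vec B$ this norm equals $\|\nabla\times\vec B\|_{L^2}$. We always take $\vec A\in K(\vec H_{ex})$, where
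\[
K(\vec H)=\{\vec A:\ \vec A-\vec a[\vec H]\in\check H^1,\ \nabla\cdot\vec A=0\}.
\]

For the Ginzburg-Landau energy with fields of order $|\ln\eps|$, the Gamma-limit was found by Jerrard and Soner \cite{JS} in two dimensions (see also \cite{SS}) and by Baldo, Jerrard, Orlandi and Soner \cite{BJOS} in three. For fixed $\eps$ and $s\to0$, the Lawrence-Doniach model reduces to the anisotropic Ginzburg-Landau model \cite{CDG,BK}. Alama, Bronsard and Sandier \cite{ABS1,ABS2} studied the joint limit for minimizers under periodic boundary conditions. In \cite{ABS2} they treated oblique fields with $s=\eps^\alpha$, $0<\alpha<1$, and showed that the limiting induced field is a constant vector solving a convex problem in $\R^3$. For bounded samples, Bauman and Peng \cite{BP} computed the minimum energy in perpendicular fields between $|\ln\eps|$ and $\eps^{-2}$.

The closest earlier result is due to Peng \cite{P}. Suppose that $\Omega$ is smooth and simply connected, that $\vec H_{ex}$ is perpendicular to the layers, that $\vec H_{ex}/|\ln\eps|\to\vec H_0$, and that
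\begin{equation}\label{weak}
s|\ln\eps|\to\infty .
\end{equation}
Then $|\ln\eps|^{-2}\GLD$ Gamma-converges to
\begin{equation}\label{G0}
\frac12\Big[\|\hat v-\hat A\|^2_{L^2(D)}+|\cl\hat v|(D)+\|\nabla\times\vec A-\vec H_0\|^2_{L^2(\R^3)}\Big].
\end{equation}
Contreras and Peng \cite{CP} characterized the first critical field of this limit. Under \eqref{weak} the Josephson term is negligible for every configuration of energy $O(|\ln\eps|^2)$. Whether \eqref{G0} is also the limit in other regimes was left open in \cite{P}. We answer this question by computing the limit in all regimes.

\subsection{Statement of the main results}

Throughout the paper,
\[
\ell=|\ln\eps|,\qquad \sigma=\max\{\eps,s\}.
\]
Limits are taken along a sequence $(\eps,s)\to(0,0)$ such that
\begin{equation}\label{regime}
\frac{\vec H_{ex}}{\ell}\to\vec H_0\in\R^3,\qquad
\frac{|\ln\sigma|}{\ell}=\min\Big\{1,\frac{\ln s}{\ln\eps}\Big\}\to\theta\in[0,1].
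\end{equation}
The second condition holds along a subsequence of any sequence. We index the terms of the sequence by $\eps$ alone.

Let $\chi_n$ be the characteristic function of $\{ns\le x_3<(n+1)s\}$. The current of a configuration is
\[
\vec j^{\,\eps}=(\hat j^\eps,j^{\eps,3})=\sum_{n=0}^{N-1}\Big((\imath u_n,\hat\nabla u_n),\ \frac1s(\imath u_n,u_{n+1})\Big)\chi_n .
\]
Its horizontal part $\hat j^\eps$ is the current used in \cite{P}. For $\vec v\in L^2(D;\R^3)$ and $\xi=\nabla\times\vec v$, define the total variations
\[
\Psi_0(\vec v)=|\xi_3|(D),\qquad
\Psi_1(\vec v)=\big|(\lambda^{-1}\xi_1,\lambda^{-1}\xi_2,\xi_3)\big|(D),\qquad
\Psi_\theta=(1-\theta)\Psi_0+\theta\Psi_1 .
\]
A distribution that is not a finite measure has total variation $+\infty$, and $0\cdot\infty=0$. With $\Lambda=\operatorname{diag}(1,1,\lambda^{-2})$, let
\begin{align*}
\mathcal E_\theta(\vec v,\vec A)&=\frac12\int_D\Lambda(\vec v-\vec A)\cdot(\vec v-\vec A)\,dx+\frac12\Psi_\theta(\vec v),\\
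\mathcal F_\theta(\vec v,\vec A)&=\mathcal E_\theta(\vec v,\vec A)+\frac12\int_{\R^3}|\nabla\times\vec A-\vec H_0|^2dx,\\
\mathcal G_\theta(\hat v,\vec A)&=\inf_{v^3\in L^2(D)}\mathcal F_\theta\big((\hat v,v^3),\vec A\big).
\end{align*}
For $\theta=0$ the optimal choice is $v^3=A^3$, so $\mathcal G_0$ is the functional \eqref{G0}.

\begin{thm1}
Assume \eqref{regime}.

\smallskip\noindent
\emph{(Compactness and lower bound)} Let $(\{u_n^\eps\},\vec A^\eps)\in[H^1(\Omega;\C)]^{N+1}\times K(\vec H_{ex})$ satisfy $\GLD(\{u_n^\eps\},\vec A^\eps)\le C_0\ell^2$. Then, along a subsequence,
\begin{equation}\label{conv}
\frac{\hat j^\eps}{\ell}\rightharpoonup\hat v\ \text{ in }L^{4/3}(D;\R^2),\qquad
\frac{\vec A^\eps-\vec a[\vec H_{ex}]}{\ell}\rightharpoonup\vec A-\vec a[\vec H_0]\ \text{ in }\check H^1,
\end{equation}
for some $(\hat v,\vec A)\in L^2(D;\R^2)\times K(\vec H_0)$. Whenever \eqref{conv} holds,
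\begin{equation}\label{liminf}
\liminf\ell^{-2}\GLD(\{u_n^\eps\},\vec A^\eps)\ge\mathcal G_\theta(\hat v,\vec A).
\end{equation}

\noindent
\emph{(Upper bound)} If $(\hat v,\vec A)\in L^2(D;\R^2)\times K(\vec H_0)$ and $\mathcal G_\theta(\hat v,\vec A)<\infty$, there are configurations satisfying \eqref{conv} and
\begin{equation}\label{limsup}
\limsup\ell^{-2}\GLD(\{u_n^\eps\},\vec A^\eps)\le\mathcal G_\theta(\hat v,\vec A).
\end{equation}

\noindent
\emph{(Interlayer current)} Suppose that $s\ell\to0$, as is always the case when $\theta>0$. Then both statements also hold with $\vec j^{\,\eps}$, $\vec v\in L^2(D;\R^3)$ and $\mathcal F_\theta$ in place of $\hat j^\eps$, $\hat v$ and $\mathcal G_\theta$.
\end{thm1}

The functionals $\mathcal G_\theta$ are pairwise distinct (Proposition \ref{p:limit}). Theorem 1 is therefore a complete classification: a Gamma-limit exists precisely when $\min\{1,\ln s/\ln\eps\}$ converges. There are three cases.
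\begin{itemize}
\item The limit is \eqref{G0} if and only if $|\ln s|=o(|\ln\eps|)$. This allows, for instance, $s=\ell^{-p}$ for any $p>0$, or $s=e^{-\sqrt\ell}$. The analysis of \eqref{G0} in \cite{CP} thus applies throughout this range.
\item If $0<\theta<1$, vorticity parallel to the layers has a positive cost, and the layers remain coupled in the limit.
\item If $\theta=1$, and in particular if $s\le\eps$, the limit is the anisotropic version of the one in \cite{BJOS}.
\end{itemize}
The further modes of convergence stated in \cite{P}, including that of the Jacobians, also persist. See the end of Section 3.

The integrand of $\Psi_\theta$ is not new. It was discovered in \cite{ABS2} as the energy per unit volume of a constant vorticity in the periodic problem. The proof there rests on flux quantization in a period cell and on a lattice of straight vortices. Neither is available for general sequences in a bounded sample, where the vorticity is an arbitrary divergence-free measure.

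For the lower bound we separate two ranges of scales. On each layer, vortex balls of total radius at most $s$ carry the energy $\frac12(1-\theta)\Psi_0$. We cut off the order parameters on these balls and interpolate between the layers. The result is a three-dimensional map with core size about $\sigma$, whose Dirichlet energy is controlled by the energy \emph{outside} the balls. The lower bound of \cite{SS2,BJOS} for this map supplies the remaining terms.

For the upper bound we approximate the vorticity by a combination of mollified closed polygons. We then multiply $O(\ell)$ single-loop configurations, translated independently at random. The expected energy is, to leading order, a squared mean plus a variance. The mean gives the $L^2$ term. By independence the variance is bounded by the sum of the energies of the individual loops, which gives $\Psi_\theta$. In contrast with \cite{BJOS,P}, the vortices need not be kept apart and their interactions need not be estimated.

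The approximation of divergence-free fields by curves goes back to Smirnov \cite{Sm}. The version with closed curves is due to Bourgain and Brezis \cite{BB} and is proved in \cite{GHS}. Two devices in our construction come from \cite{ABS2}: the replacement of an elliptical core by a round one below the scale $s$, and the comparison of the Josephson term with a covariant derivative. The magnetic potential is handled as in \cite{P}.

For minimizers we obtain the following extension of \cite[Corollary 1]{P}.

\begin{cor}
Assume \eqref{regime}, and let $(\vec v_0,\vec A_0)$ be the unique minimizer of $\mathcal F_\theta$ in $L^2(D;\R^3)\times K(\vec H_0)$. Then $\ell^{-2}\inf\GLD\to\mathcal F_\theta(\vec v_0,\vec A_0)$. If $\GLD(\{u_n^\eps\},\vec A^\eps)\le\inf\GLD+o(\ell^2)$, then the whole sequence satisfies \eqref{conv} with limit $(\hat v_0,\vec A_0)$, the convergence in $\check H^1$ is strong, and
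\begin{equation}\label{ampere}
\nabla\times\Big(\nabla\times\frac{\vec A^\eps}{\ell}\Big)\to\Lambda(\vec v_0-\vec A_0)\one_D\quad\text{strongly in }H^{-1}(\R^3;\R^3).
\end{equation}
For exact minimizers, \eqref{ampere} also holds weakly in the sense of measures.
\end{cor}

\subsection{Outline of the paper}

Section 2 collects properties of the limit functionals and the results that we quote. Compactness and the lower bound are proved in Section 3. The recovery sequence is built in Sections 4 and 5. Theorem 1 and Corollary 1 are deduced in Section 6. The appendix contains a density result.

\section{Preliminaries}

We begin with the limit functionals.

\begin{proposition}\label{p:limit}
The infimum defining $\mathcal G_\theta$ is attained, and $\mathcal F_\theta$ has a unique minimizer in $L^2(D;\R^3)\times K(\vec H_0)$. If $\hat v\in C^\infty(\overline D;\R^2)$ and $\partial_3\cl\hat v\not\equiv0$, then $\theta\mapsto\mathcal G_\theta(\hat v,\vec A)$ is finite and strictly increasing for every $\vec A\in K(\vec H_0)$.
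\end{proposition}

\begin{proof}
The functional $\Psi_\theta$ is convex and weakly lower semicontinuous on $L^2$. The rest of $\mathcal F_\theta$ is continuous, strictly convex and coercive on $L^2\times K(\vec H_0)$. The direct method gives the first sentence.

For the second, let $\theta<\theta'$ and let $\vec v=(\hat v,v^3)$ be optimal for $\mathcal G_{\theta'}(\hat v,\vec A)$. This value is finite, as the choice $v^3=0$ shows, so $\xi=\nabla\times\vec v$ is a finite measure. Since $\hat\nabla\cdot\hat\xi=-\partial_3\cl\hat v\not\equiv0$, we have $\hat\xi\ne0$. Hence $\Psi_0(\vec v)<\Psi_1(\vec v)$, and
\[
\mathcal G_\theta(\hat v,\vec A)\le\mathcal F_\theta(\vec v,\vec A)<\mathcal F_{\theta'}(\vec v,\vec A)=\mathcal G_{\theta'}(\hat v,\vec A).\qedhere
\]
\end{proof}

Most of our work concerns $\En$ and $\mathcal E_\theta$, which depend only on $\vec A|_D$ and make sense without any gauge condition. Multiply $x_3$, $s$ and $L$ by $\lambda$, and divide $A^3$, $v^3$ and $j^{\eps,3}$ by $\lambda$. This leaves $\theta$ unchanged and turns $\lambda\En$ and $\lambda\mathcal E_\theta$ into the same functionals with penetration depth $1$. \emph{We therefore take $\lambda=1$ in the rest of this section, in Sections 3 and 4, and in the appendix.} For smooth $\vec v$ we then have
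\[
\Psi_\theta(\vec v)=\int_D\psi_\theta(\nabla\times\vec v)\,dx,\qquad\psi_\theta(\xi)=(1-\theta)|\xi_3|+\theta|\xi|.
\]

For a family $f=\{f_n\}$ of functions on $\Omega$, let $\|f\|_p^p=s\sum_n\|f_n\|^p_{L^p(\Omega)}$, where the sum runs over all $n$ for which $f_n$ is defined. We also write $\partial^su_n=(u_{n+1}-u_n)/s$ and
\[
E_\eps(u)=\int_\Omega\Big[\frac12|\hat\nabla u|^2+\frac{(1-|u|^2)^2}{4\eps^2}\Big]d\hat x,\qquad J(u)=\frac12\cl(\imath u,\hat\nabla u).
\]
The next lemma is essentially contained in \cite{P}.

\begin{lemma}\label{l:trace}
Suppose that $\vec A^\eps/\ell\rightharpoonup\vec A$ in $H^1(D;\R^3)$. Then $\|\hat A^\eps_n\|_{L^4(\Omega)}\le C\ell$ and $\|A^{\eps,3}_n\|_{L^4(\Omega)}\le C\ell$ uniformly in $n$, and
\[
\vec B^\eps:=\sum_{n=0}^{N-1}(\hat A_n^\eps,A_n^{\eps,3})\chi_n\quad\text{satisfies}\quad\vec B^\eps/\ell\to\vec A\ \text{ in }L^2(D;\R^3).
\]
\end{lemma}

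\begin{proof}
The trace theorem on a subcylinder of height $L/2$ gives $\|\vec A^\eps(\cdot,t)\|_{L^4(\Omega)}\le C\|\vec A^\eps\|_{H^1(D)}$ uniformly for $t\in[0,L]$. This proves both bounds. Integration along vertical segments gives $\|\vec B^\eps-\vec A^\eps\|_{L^2(D)}\le s\|\partial_3\vec A^\eps\|_{L^2(D)}$. We conclude by Rellich's theorem.
\end{proof}

We need the vortex balls of Jerrard \cite{J} and Sandier \cite{Sa} with a prescribed total radius.

\begin{proposition}\label{p:balls}
Let $\eps$ be small and $\eps\ell^8\le r<1$. Let $u\in C^\infty(\overline\Omega;\C)$ satisfy $|u|\le1$ and $E_\eps(u)\le\ell^4$. There are finitely many disjoint closed discs $B_i=\overline B(p_i,r_i)\subset\Omega$ with $\sum r_i\le r$, and nonzero integers $d_i$, such that
\begin{gather}
\frac12\int_{B_i}|\hat\nabla u|^2\ge\pi|d_i|\Big(\ln\frac r\eps-C\ln\ell\Big),\label{ball1}\\
\Big|\int_\Omega\phi J(u)-\pi\sum_id_i\phi(p_i)\Big|\le Cr\,(1+E_\eps(u))\|\phi\|_{C^{0,1}}\quad\text{for }\phi\in C^{0,1}_c(\Omega).\label{ball2}
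\end{gather}
The constants and the smallness of $\eps$ depend only on $\Omega$.
\end{proposition}

\begin{proof}
Let $\Omega_\eps=\{\hat x\in\Omega:\operatorname{dist}(\hat x,\partial\Omega)>\eps\}$. By a \emph{family} we mean a finite family of disjoint closed discs. We use three facts from \cite[Chapters 4 and 6]{SS}.
\begin{enumerate}
\item If $E_\eps(u)\le M$ and $0<t<1$, then $\Omega_\eps\cap\{|u|\le1-t\}$ is covered by a family of total radius at most $C\eps M/t^2$.
\item A family of total radius $r_0<r$ is covered by a family of total radius $r$ with the following property. If $B\subset\Omega_\eps$ is a new disc and $w$ is a smooth $S^1$-valued map on $B$ minus the old discs, then $\frac12\int|\hat\nabla w|^2\ge\pi|\deg(w,\partial B)|\ln\frac{r}{2r_0}$.
\item If a family of total radius $r\in[\eps,1)$ covers $\Omega_\eps\cap\{|u|\le\frac12\}$, then \eqref{ball2} holds. Here $d_i=\deg(u,\partial B_i)$ if $B_i\subset\Omega_\eps$, and $d_i=0$ otherwise.
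\end{enumerate}
The first fact, with $t=1/\ell$ and $M=\ell^4$, gives a family with $r_0\le\eps\ell^7$. Apply the second to $w=u/|u|$. In $\Omega_\eps$, outside the old discs, we have $|\hat\nabla u|^2\ge(1-2/\ell)|\hat\nabla w|^2$. Since $\ln(r/\eps)\le\ell$, this gives \eqref{ball1}. Finally apply the third fact and discard the discs with $d_i=0$.
\end{proof}

The following three-dimensional lower bound is \cite[Theorem 2(i)]{BJOS} in the critical scaling. See also \cite{SS2}.

\begin{theorem}[Baldo-Jerrard-Orlandi-Soner]\label{t:BJOS}
Let $\kappa\to0$, and let $U_\kappa\in H^1(D;\C)$ satisfy
\[
e_\kappa:=\frac1{|\ln\kappa|^2}\int_D\Big[|\nabla U_\kappa|^2+\frac{(1-|U_\kappa|^2)^2}{2\kappa^2}\Big]dx\le C.
\]
If $(\imath U_\kappa,\nabla U_\kappa)/|\ln\kappa|\to\vec w$ in distributions, then $\liminf e_\kappa\ge\|\vec w\|_{L^2(D)}^2+|\nabla\times\vec w|(D)$.
\end{theorem}

The last preliminary result is proved in the appendix.

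\begin{proposition}\label{p:dense}
If $\vec v\in L^2(D;\R^3)$ and $\Psi_\theta(\vec v)<\infty$, there are $\vec v_t\in C_c^\infty(\R^3;\R^3)$ such that $\vec v_t\to\vec v$ in $L^2(D)$ and $\Psi_\theta(\vec v_t)\to\Psi_\theta(\vec v)$ as $t\to0$.
\end{proposition}

\section{Compactness and lower bound}

We drop the superscript $\eps$ from the order parameters. This section proves the following result.

\begin{theorem}\label{t:lower}
Suppose that $\vec A^\eps/\ell\rightharpoonup\vec A$ in $H^1(D;\R^3)$ and $\En(\{u_n\},\vec A^\eps)\le C\ell^2$. Then $\vec j^{\,\eps}/\ell$ is bounded in $L^{4/3}(D)$. If it converges weakly to $\vec v$, then $\vec v\in L^2(D;\R^3)$ and the following hold.
\begin{enumerate}
\item[(a)] If $\theta=0$, then $\liminf\ell^{-2}\En(\{u_n\},\vec A^\eps)\ge\frac12\|\hat v-\hat A\|^2_{L^2(D)}+\frac12|\cl\hat v|(D)$.
\item[(b)] If $s\ell\to0$, then $\liminf\ell^{-2}\En(\{u_n\},\vec A^\eps)\ge\mathcal E_\theta(\vec v,\vec A)$.
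\end{enumerate}
\end{theorem}

At least one of (a) and (b) always applies. We start with a priori bounds.

\begin{lemma}\label{l:apriori}
Under the assumptions of Theorem \ref{t:lower},
\begin{equation}\label{apriori}
\|\hat\nabla u\|_2+\|\partial^su\|_2+\eps^{-1}\|1-|u|^2\|_2+\|\vec j^{\,\eps}\|_{L^{4/3}(D)}\le C\ell .
\end{equation}
Moreover, it suffices to prove the theorem when $u_n\in C^\infty(\overline\Omega;\C)$ and $|u_n|\le1$.
\end{lemma}

\begin{proof}
The energy bounds the third term, and hence $\|u\|_4\le C$. We have
\[
|\hat\nabla u_n|\le|\hat\nabla_Au_n|+|\hat A^\eps_n||u_n|,\qquad
|\partial^su_n|\le|\partial^s_Au_n|+|A^{\eps,3}_n||u_n|.
\]
Lemma \ref{l:trace} then bounds the first two terms. H\"older's inequality bounds the last one, since $s^{-1}(\imath u_n,u_{n+1})=(\imath u_n,\partial^su_n)$.

Let $m_n=\max\{1,|u_n|\}$ and $u_n'=u_n/m_n$. The projection onto the unit disc is $1$-Lipschitz and commutes with rotations, so passing to $u'$ increases no term of $\En$. Also,
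\[
(\imath u_n,\hat\nabla u_n)=m_n^2(\imath u_n',\hat\nabla u_n'),\qquad
(\imath u_n,u_{n+1})=m_nm_{n+1}(\imath u_n',u_{n+1}').
\]
Since $\|m^2-1\|_2\le C\eps\ell$, the two currents differ by $O(\eps\ell^2)$ in $L^1(D)$. Finally, for fixed $(\eps,s)$, approximate each $u_n'$ in $H^1(\Omega)$ by smooth maps into the closed unit disc. This changes the energy, and the current in $L^1$, by arbitrarily small amounts.
\end{proof}

From now on we make this reduction. Then $\vec j^{\,\eps}/\ell$ is bounded in $L^2(D)$. Hence $\vec v\in L^2(D;\R^3)$ and $\vec j^{\,\eps}/\ell\rightharpoonup\vec v$ in $L^2(D)$.

\subsection{The Jacobian estimate}

We first locate the energy stored below the scale $s$. The slicing argument follows \cite{SS2,P}. The difference is that the balls have total radius at most $s$, and that we control their number.

\begin{lemma}\label{l:core}
For $0\le n\le N$ there is a set $Z_n\subset\Omega$, the union of $k_n\geq 0$ closed discs of total radius at most $s$, such that $s\sum_nk_n\le C\ell$ and
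\begin{equation}\label{core}
\liminf\ell^{-2}\|\one_Z\hat\nabla u\|_2^2\ge(1-\theta)|\cl\hat v|(D).
\end{equation}
\end{lemma}

\begin{proof}
If $\theta=1$, take $Z_n=\emptyset$. Let $\theta<1$ and $r=\min\{s,\ell^{-2}\}$. Then $\ln(r/\eps)=(1-\theta+o(1))\ell$, so that eventually $r\ge\eps\ell^8$.

Call $n$ \emph{good} if $E_\eps(u_n)\le\ell^4$. For good $n$, let $Z_n$ be the union of the discs given by Proposition \ref{p:balls}, and let $M_n=\sum_i|d_i|\ge k_n$. For the other $n$, let $Z_n=\emptyset$ and $M_n=0$. By \eqref{ball1},
\begin{equation}\label{core1}
\|\one_Z\hat\nabla u\|_2^2\ge(1-\theta-o(1))\,\ell\cdot2\pi s\sum_nM_n .
\end{equation}
With \eqref{apriori}, this gives $s\sum k_n\le C\ell$.

Let $\phi\in C_c^\infty(D)$ with $|\phi|\le1$, and let $\phi_n$ be its vertical average over $(ns,(n+1)s)$. Then
\[
\langle\cl\hat j^\eps,\phi\rangle=2s\sum_{n<N}\int_\Omega\phi_nJ(u_n).
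\]
For good $n$ we use \eqref{ball2}. For the other $n$, integration by parts gives
\[
\Big|\int_\Omega\phi_nJ(u_n)\Big|\le C_\phi E_\eps(u_n)^{1/2}\le C_\phi\ell^{-2}E_\eps(u_n).
\]
Since $r\le\ell^{-2}$ and $s\sum E_\eps(u_n)\le C\ell^2$, it follows that $\langle\cl\hat j^\eps,\phi\rangle\le2\pi s\sum M_n+C_\phi$. Divide by $\ell$, pass to the limit and take the supremum over $\phi$. This gives $|\cl\hat v|(D)\le\liminf2\pi s\ell^{-1}\sum M_n$, and \eqref{core} follows from \eqref{core1}.
\end{proof}

\subsection{The energy outside the balls}

\begin{lemma}\label{l:outer}
For the sets $Z_n$ of Lemma \ref{l:core},
\begin{gather}
\liminf\ell^{-2}\|\one_{Z^c}\hat\nabla u\|_2^2\ge\|\hat v\|^2_{L^2(D)},\label{outer0}\\
\liminf\ell^{-2}\big(\|\one_{Z^c}\hat\nabla u\|_2^2+\|\partial^su\|_2^2\big)\ge\|\vec v\|^2_{L^2(D)}+\theta|\nabla\times\vec v|(D).\label{outer}
\end{gather}
\end{lemma}

\begin{proof}
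Since $|Z_n|\le\pi s^2\to0$, the fields $\ell^{-1}\hat j^\eps\sum\one_{Z_n^c}\chi_n$ converge weakly to $\hat v$ in $L^2(D)$. This gives \eqref{outer0}. Likewise $\liminf\ell^{-2}\|\partial^su\|_2^2\ge\|v^3\|_{L^2(D)}^2$, which proves \eqref{outer} for $\theta=0$. Assume now that $\theta>0$, so that $s\ell^p\to0$ for every $p$.

\emph{Step 1. Removing the cores.} If $Z_n=\bigcup_i\overline B(p_i,r_i)$, set
\[
\zeta_n(\hat x)=\min\Big\{1,\ \min_i\Big(\frac{|\hat x-p_i|}{r_i}-1\Big)_+\Big\},\qquad\tilde u_n=\zeta_nu_n,
\]
with $\zeta_n=1$ if $Z_n$ is empty. Then $\zeta_n=0$ on $Z_n$, $\int|\hat\nabla\zeta_n|^2\le3\pi k_n$, and $|\{\zeta_n\ne1\}|\le4\pi s^2$. Hence $\|\hat\nabla\zeta\|_2\le C\sqrt\ell$ and $\|1-\zeta\|_2\le Cs$. It follows that
\begin{equation}\label{cut}
\begin{gathered}
\|\hat\nabla\tilde u\|_2\le\|\one_{Z^c}\hat\nabla u\|_2+C\sqrt\ell,\qquad
\|\partial^s\tilde u\|_2\le\|\partial^su\|_2+C,\\
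\|1-|\tilde u|^2\|_2\le C(\eps\ell+s).
\end{gathered}
\end{equation}
The components of the current of $\tilde u$ are those of $u$ multiplied by $\zeta_n^2$ or $\zeta_n\zeta_{n+1}$. So the two currents differ by $O(s\ell)$ in $L^1(D)$.

\emph{Step 2. Interpolation.} For $x_3=(n+t)s$ with $0\le t\le1$, let $U=(1-t)\tilde u_n+t\tilde u_{n+1}$. Then $U\in H^1(D;\C)$. By convexity, \eqref{cut} and \eqref{apriori},
\begin{equation}\label{dir}
\int_D|\nabla U|^2\le\|\hat\nabla\tilde u\|_2^2+\|\partial^s\tilde u\|_2^2\le\|\one_{Z^c}\hat\nabla u\|_2^2+\|\partial^su\|_2^2+o(\ell^2).
\end{equation}
We have the identity
\[
1-|U|^2=(1-t)(1-|\tilde u_n|^2)+t(1-|\tilde u_{n+1}|^2)+t(1-t)|\tilde u_{n+1}-\tilde u_n|^2 .
\]
Since $|\tilde u_{n+1}-\tilde u_n|^2\le2s|\partial^s\tilde u_n|$, it gives $\|1-|U|^2\|_{L^2(D)}\le C\sigma\ell$. With $\kappa=\sigma\ell^2$ we obtain
\begin{equation}\label{pot}
\kappa^{-2}\int_D(1-|U|^2)^2\to0,\qquad\kappa\to0,\qquad\frac{|\ln\kappa|}{\ell}\to\theta .
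\end{equation}

\emph{Step 3. The current of $U$.} The vertical component is exactly $(\imath U,\partial_3U)=s^{-1}(\imath\tilde u_n,\tilde u_{n+1})$. For the horizontal components,
\[
\big|(\imath U,\hat\nabla U)-(1-t)(\imath\tilde u_n,\hat\nabla\tilde u_n)-t(\imath\tilde u_{n+1},\hat\nabla\tilde u_{n+1})\big|
\le s|\partial^s\tilde u_n|\big(|\hat\nabla\tilde u_n|+|\hat\nabla\tilde u_{n+1}|\big),
\]
and the right side is $O(s\ell^2)$ in $L^1(D)$. When tested against a fixed function in $C_c^\infty(D)$, the piecewise affine and piecewise constant interpolations of $\{(\imath\tilde u_n,\hat\nabla\tilde u_n)\}$ differ by $O(s\ell)$. Together with Step 1, this shows that $(\imath U,\nabla U)/|\ln\kappa|\to\vec v/\theta$ in distributions.

Theorem \ref{t:BJOS} and \eqref{pot} now give
\[
\liminf\ell^{-2}\int_D|\nabla U|^2\ge\theta^2\Big(\theta^{-2}\|\vec v\|^2_{L^2(D)}+\theta^{-1}|\nabla\times\vec v|(D)\Big).
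\]
Combined with \eqref{dir}, this is \eqref{outer}.
\end{proof}

\subsection{Proof of Theorem \ref{t:lower}}

\begin{proof}
Let $\vec B^\eps$ be as in Lemma \ref{l:trace}, and let $\rho=\sum_{n<N}|u_n|^2\chi_n$. Then $0\le\rho\le1$ and $\rho\to1$ in measure. Since $\vec B^\eps/\ell\to\vec A$ strongly and $\vec j^{\,\eps}/\ell\rightharpoonup\vec v$ weakly in $L^2(D)$, we have for $\alpha=1,2,3$
\begin{equation}\label{cross}
\ell^{-2}\int_D\big(\rho|B^{\eps,\alpha}|^2-2j^{\eps,\alpha}B^{\eps,\alpha}\big)\to\int_D\big(|A^\alpha|^2-2v^\alpha A^\alpha\big).
\end{equation}
Expand $|\hat\nabla u_n-\imath\hat A^\eps_nu_n|^2$. The cross term on the top layer is at most $2\|\hat\nabla u\|_2\,s^{1/2}\|\hat A_N^\eps\|_{L^2(\Omega)}=o(\ell^2)$. Therefore
\begin{equation}\label{exp1}
\|\hat\nabla_Au\|_2^2\ge\|\one_Z\hat\nabla u\|_2^2+\|\one_{Z^c}\hat\nabla u\|_2^2+\int_D\big(\rho|\hat B^\eps|^2-2\hat j^\eps\cdot\hat B^\eps\big)-o(\ell^2).
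\end{equation}
Part (a) follows from \eqref{exp1}, \eqref{core}, \eqref{outer0} and \eqref{cross}.

Suppose that $s\ell\to0$. By Taylor's formula,
\[
\big|\partial_A^su_n-(\partial^su_n-\imath A_n^{\eps,3}u_n)\big|\le s|A_n^{\eps,3}|^2 .
\]
By Lemma \ref{l:trace}, the right side has $\|\cdot\|_2$-norm $O(s\ell^2)=o(\ell)$. Hence
\begin{equation}\label{exp2}
\|\partial^s_Au\|_2^2=\|\partial^su\|_2^2+\int_D\big(\rho|B^{\eps,3}|^2-2j^{\eps,3}B^{\eps,3}\big)+o(\ell^2).
\end{equation}
Add \eqref{exp1} and \eqref{exp2}, and use \eqref{core}, \eqref{outer} and \eqref{cross}. This proves (b).
\end{proof}

By \eqref{apriori}, the configuration $(\{u_n\},0)$ has energy $O(\ell^2)$ in zero applied field. If $\Omega$ is smooth and simply connected, we may apply to it \cite[Theorem 3.1]{P}, which does not assume \eqref{weak}. Thus, for sequences of energy $O(\ell^2)$ and in every regime, \eqref{conv} also implies
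\[
\frac1\ell\sum_{n<N}\frac{(\imath u_n,\hat\nabla u_n)}{|u_n|}\chi_n\rightharpoonup\hat v\ \text{ in }L^2(D),\qquad
\frac1\ell\sum_{n<N}J(u_n)\chi_n\rightharpoonup\frac12\cl\hat v\ \text{ in }(C_c^{0,\alpha}(D))^*
\]
for all $0<\alpha\le1$. We do not use these facts below.

\section{Construction of the order parameters}

A single construction covers all regimes.

\begin{theorem}\label{t:upper}
Suppose that $\vec A^\eps/\ell\rightharpoonup\vec A$ in $H^1(D;\R^3)$, and let $\vec v\in L^2(D;\R^3)$ satisfy $\Psi_\theta(\vec v)<\infty$. There are Lipschitz maps $u_n$ with $|u_n|\le1$ such that $\hat j^\eps/\ell\to\hat v$ in $L^1(D)$ and
\[
\limsup\ell^{-2}\En(\{u_n\},\vec A^\eps)\le\mathcal E_\theta(\vec v,\vec A).
\]
If $s\ell\to0$, they can be chosen so that also $j^{\eps,3}/\ell\to v^3$ in $L^1(D)$.
\end{theorem}

\subsection{A single vortex loop}

By a \emph{loop} we mean an oriented simple closed polygon $\Gamma\subset\R^3$ with no horizontal edge. Let $\tau$ be its unit tangent, and set
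\[
d(x)=\operatorname{dist}(x,\Gamma),\qquad\varrho^t=\min\{1,d/t\},\qquad
\vec b(x)=\frac12\int_\Gamma\tau(y)\times\frac{x-y}{|x-y|^3}\,d\haus^1(y).
\]
The Biot-Savart field $\vec b$ satisfies $|\vec b|\le C/d$. It is smooth and curl-free off $\Gamma$, and its circulation along a closed curve is $2\pi$ times the linking number with $\Gamma$. Hence $\vec b=(\imath w,\nabla w)$ for a smooth map $w:\R^3\setminus\Gamma\to S^1$.

On a horizontal plane crossing a tilted edge, $w$ has an elliptical vortex, whose energy is too large. The phase $\varphi$ below makes it round at distances smaller than $s$.

\begin{lemma}\label{l:loop}
There are Borel functions $\varphi=\varphi^\eps:\R^3\setminus\Gamma\to\R$, smooth in $\hat x$, with the following properties. Both $\varphi$ and $\hat\nabla\varphi$ vanish where $d\ge\sigma$, we have $|\hat\nabla\varphi|\le C/d$, and $\varphi\equiv0$ if $s\le\eps$. The field
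\[
\vec q=\big(\varrho^\eps(\hat b+\hat\nabla\varphi),\ \varrho^\sigma b^3\big)
\]
satisfies $|\vec q|\le C/\max\{d,\eps\}$ and $\|\vec q-\vec b\|_{L^1(\R^3)}\to0$. For every nonnegative $g\in C_c(\R^3)$,
\begin{equation}\label{self}
\limsup\frac1\ell\int_{\R^3}g|\vec q|^2dx\le2\pi\int_\Gamma g\,\psi_\theta(\tau)\,d\haus^1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be an edge with tangent $\tau$, and let $I_S$ be the range of $x_3$ on $S$. Write the line through $S$ as $\{(p_S(x_3),x_3)\}$, and put $y_S(x)=\hat x-p_S(x_3)$. The distance from $x$ to this line lies between $|\tau_3||y_S|$ and $|y_S|$.

Let $\vartheta_S$ be the angle around the oriented line. Its gradient is the Biot-Savart field of the line. The map $e^{\imath\vartheta_S}$ depends only on $y_S/|y_S|\in S^1$, and as a function of this variable it has degree $\operatorname{sgn}\tau_3$. So there is a smooth function $\beta_S:S^1\to\R$ with
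\[
\vartheta_S+\beta_S(y_S/|y_S|)=(\operatorname{sgn}\tau_3)\arg y_S\pmod{2\pi}.
\]
Fix a smooth cutoff $\gamma$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. If $s>\eps$, define
\[
\varphi=\sum_S\one_{I_S}(x_3)\,\gamma(|y_S|/\sigma)\,\beta_S(y_S/|y_S|).
\]
If $s\le\eps$, let $\varphi=0$. Since $d\le|y_S|$ when $x_3\in I_S$, the stated properties of $\varphi$ hold, and so does the bound on $\vec q$. Also $|\vec q-\vec b|\le Cd^{-1}\one_{\{d<\sigma\}}$, whose integral is $O(\sigma)$.

To prove \eqref{self}, fix a small $h>0$ and let $P$ be the $h$-neighborhood of the vertices. The bound on $\vec q$ gives $\int_P|\vec q|^2\le Ch\ell$, with $C$ independent of $h$. Choose $c\in(0,h/2)$ so small that the tubes $T_S=\{\operatorname{dist}(\cdot,S)<c\}\setminus P$ are disjoint. Outside $P$ and the tubes, the integral of $g|\vec q|^2$ is $O_h(1)$.

In $T_S$, the function $d$ is the distance to the line through $S$. The other edges, and the rest of that line, are at distance at least $c$. Hence $\vec b=\nabla\vartheta_S+O_h(1)$ in $T_S$. For small $\sigma$ we split $T_S$ into three regions.
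\begin{enumerate}
\item Where $d\ge\sigma$, we have $|\vec q|=|\vec b|\le d^{-1}+C_h$. The integral of $|\vec q|^2$ over a cross-section orthogonal to $S$ is at most $2\pi|\ln\sigma|+C_h$.
\item Where $|y_S|\le\sigma/2$, we have $|q^3|\le C/\sigma$. If $s>\eps$, the choice of $\beta_S$ gives
\[
|\hat q|\le\min\{1,|y_S|/\eps\}\big(|y_S|^{-1}+C_h\big).
\]
If $s\le\eps$, then $|\hat q|\le C/\sigma$. In both cases the integral of $|\vec q|^2$ over a horizontal section is at most $2\pi\ln(\sigma/\eps)+C_h$. Along $S$ we have $|dx_3|=|\tau_3|\,d\haus^1$.
\item In the remaining region, $|\tau_3|\sigma/2\le d<\sigma$. So $|\vec q|\le C/\sigma$ on a set of volume $O(\sigma^2)$.
\end{enumerate}
Now $|\ln\sigma|/\ell\to\theta$ and $\ln(\sigma/\eps)/\ell\to1-\theta$. If $\omega_g$ is the modulus of continuity of $g$, the left side of \eqref{self} is therefore at most
\[
2\pi\int_\Gamma\big(g+\omega_g(h)\big)\big(\theta+(1-\theta)|\tau_3|\big)d\haus^1+Ch\|g\|_\infty .
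\]
Let $h\to0$.
\end{proof}

\subsection{Approximation by loops}

The next lemma is a version, for smooth fields, of the approximation by closed curves in \cite{Sm,BB,GHS}.

\begin{lemma}\label{l:approx}
Let $\vec v\in L^2(D;\R^3)$ with $\Psi_\theta(\vec v)<\infty$, and let $\delta>0$. There are an even mollifier $\eta\ge0$, a function $f\in C^\infty(\R^3)$, finitely many loops $\Gamma_k$ with Biot-Savart fields $\vec b_k$, and numbers $c_k>0$, such that
\[
\vec v_\delta:=\nabla f+\sum_kc_k\,\eta*\vec b_k\qquad\text{and}\qquad g:=\eta*\one_D
\]
satisfy
\begin{equation}\label{approx}
\|\vec v_\delta-\vec v\|_{L^2(D)}\le\delta,\qquad
2\pi\sum_kc_k\int_{\Gamma_k}g\,\psi_\theta(\tau)\,d\haus^1\le\Psi_\theta(\vec v)+\delta .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{p:dense} we may assume $\vec v\in C_c^\infty(\R^3;\R^3)$. Let $\xi=\nabla\times\vec v$. Choose $\eta$ with support so small that
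\[
\|\eta*\vec v-\vec v\|_{L^2(D)}\le\frac\delta2,\qquad\int g\,\psi_\theta(\xi)\,dx\le\Psi_\theta(\vec v)+\frac\delta2 .
\]
Let $G=\eta*(x/|x|^3)$, and define
\[
F_*(y,p)=g(y)\psi_\theta(p),\qquad F_x(y,p)=\frac1{4\pi}\,p\times G(x-y)\quad(x\in\overline D).
\]
These functions are positively $1$-homogeneous in $p$. On bounded sets they are uniformly bounded and equicontinuous. For any loop, $\eta*\vec b(x)=2\pi\int_\Gamma F_x(y,\tau)\,d\haus^1$. The Biot-Savart field of $\xi$ has the same curl as $\vec v$, so there is a smooth $f$ with
\[
\eta*\vec v(x)=\nabla f(x)+\int F_x(y,\xi(y))\,dy .
\]
It therefore suffices to find loops and weights for which
\begin{equation}\label{goal}
2\pi\sum_kc_k\int_{\Gamma_k}F(y,\tau)\,d\haus^1-\int F(y,\xi(y))\,dy
\end{equation}
is as small as we wish, uniformly over $F\in\{F_*\}\cup\{F_x:x\in\overline D\}$.

Let $O$ be a ball containing the support of $\xi$. The flow $X_t$ of $\xi$ preserves $O$, and it preserves Lebesgue measure because $\nabla\cdot\xi=0$. Thus, for every $T>0$,
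\[
\int F(y,\xi(y))\,dy=\frac1T\int_O\int_0^TF\big(X_t(z),\partial_tX_t(z)\big)\,dt\,dz .
\]
For an integer $m\ge3$, let $\Gamma_z$ be the closed, possibly degenerate, polygon with vertices $X_{iT/m}(z)$, $0\le i\le m$. As $m\to\infty$, the integral of $F$ along its first $m$ edges converges to the inner integral above, uniformly in $z$ and $F$. The closing edge has length at most $\operatorname{diam}O$, so these edges contribute $O(1/T)$ in total. Taking first $T$ and then $m$ large, we make $T^{-1}\int_O\int_{\Gamma_z}F\,d\haus^1dz$ arbitrarily close to $\int F(y,\xi)\,dy$.

The integral of $F$ along a polygon depends continuously on the vertices, uniformly in $F$. We may therefore replace the integral in $z$ by a Riemann sum. We may then move the vertices slightly, so that in each polygon no four are coplanar and no two have the same height. The resulting polygons are loops, and \eqref{goal} is small.
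\end{proof}

\subsection{Proof of Theorem \ref{t:upper} completed}

\begin{proof}
Fix $\delta>0$ and the objects given by Lemma \ref{l:approx}. Constants may depend on them. Let $\vec q_k$ be the field of Lemma \ref{l:loop} for $\Gamma_k$.

\emph{Step 1. A random configuration.} Take $m_k=\lfloor c_k\ell\rfloor$ copies of $\Gamma_k$, and label all the copies by an index $i$. There are at most $C\ell$ of them. Translate the $i$th copy by $z_i$, where the $z_i$ are independent random vectors with density $\eta$. Denote the corresponding translates of the objects in Section 4.1 by $d_i$, $\varrho_i^t$, $w_i$, $\varphi_i$, $\vec b_{(i)}$ and $\vec q_{(i)}$. Define
\[
V=e^{\imath\ell f}\prod_i\varrho_i^\eps w_ie^{\imath\varphi_i},\qquad
U=e^{\imath\ell f}\prod_i\varrho_i^\sigma w_i,\qquad
u_n=V(\cdot,ns),
\]
with $V=U=0$ on the loops. For every realization, $U$ is Lipschitz in $\overline D$, each $u_n$ is Lipschitz in $\overline\Omega$, and $|U|,|V|\le1$. The map $U$ is auxiliary and serves to estimate differences between layers. Set
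\[
\vec Q=\ell\nabla f+\sum_i\vec q_{(i)},\qquad Y^t=\frac1t\sum_i\one_{\{d_i<t\}},\qquad Y=Y^\eps+Y^\sigma .
\]

Off the loops, the horizontal gradient of the phase of $V$ is
\[
\hat Q+\sum_i(1-\varrho_i^\eps)(\hat b_{(i)}+\hat\nabla\varphi_i).
\]
Since $|V|\le\varrho_i^\eps$ for each $i$, the last sum multiplied by $|V|$ is bounded by $CY^\eps$. Moreover $|\hat\nabla|V||\le Y^\eps$ and $1-|V|^2\le\eps Y^\eps$. The same reasoning applies to $\partial_3U$, with $\sigma$ in place of $\eps$. We obtain, almost everywhere on each layer,
\begin{equation}\label{ptV}
|\hat\nabla V-\imath\hat A^\eps V|\le|\hat Q-\hat A^\eps|+CY,\qquad
|(\imath V,\hat\nabla V)-\hat Q|\le CY+\eps Y|\hat Q|,
\end{equation}
and, almost everywhere in $D$,
\begin{equation}\label{ptU}
|\partial_3U-\imath A^{\eps,3}U|\le|Q^3-A^{\eps,3}|+CY,\qquad
|(\imath U,\partial_3U)-Q^3|\le CY+\sigma Y|Q^3|.
\end{equation}
Likewise $|\partial_3U|\le|Q^3|+CY$. If $s\le\eps$ then $V=U$. If $s>\eps$, then $V=U$ wherever $Y^\sigma=0$, and $sY^\sigma\ge1$ elsewhere. In either case
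\begin{equation}\label{VU}
|V-U|\le2sY .
\end{equation}

\emph{Step 2. Moments.} All estimates in this step are uniform in $x\in\overline D$. Since $\eta$ is bounded, the probability that $d_i(x)<t$ is at most $Ct^2$ for $t<1$. By independence, $\Ex(Y^t)^2\le C(\ell+\ell^2t^2)$. Therefore
\begin{equation}\label{Y}
\Ex\,Y(x)^2=o(\ell^2).
\end{equation}
Since $\vec q_k-\vec b_k\to0$ in $L^1$,
\begin{equation}\label{mean}
\ell^{-1}\Ex\,\vec Q=\nabla f+\sum_k\frac{m_k}{\ell}\,\eta*\vec q_k\to\vec v_\delta .
\end{equation}
The variance of a sum of independent variables is the sum of the variances. So for $\alpha=1,2,3$,
\begin{equation}\label{var}
\Ex|Q^\alpha-\Ex Q^\alpha|^2\le\sum_km_k\,\eta*|q_k^\alpha|^2 .
\end{equation}
The pointwise bound on $\vec q_k$ gives $\eta*|\vec q_k|^2\le C\ell$, and hence $\Ex|\vec Q|^2\le C\ell^2$.

The fluctuation is much smaller in $L^1$. Split each $\vec q_{(i)}$ according to whether $d_i<t$ or $d_i\ge t$. The first part has expected modulus at most $Ct$, and the second has variance at most $Ct^{-2}$. Hence $\Ex|\vec Q-\Ex\vec Q|\le C\ell t+C\sqrt\ell/t$. Taking $t=\ell^{-1/4}$ and using \eqref{mean}, we get
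\begin{equation}\label{lln}
\Ex|\vec Q(x)-\ell\vec v_\delta(x)|=o(\ell).
\end{equation}

\emph{Step 3. The expected energy.} Write $U_n=U(\cdot,ns)$ and $Y_n=Y(\cdot,ns)$. When the norm $\|\cdot\|_2$ is applied to a function on $\overline D$, it refers to the restrictions to the layers. Integrate the $x_3$-derivative of $U\exp(-\imath\int_{ns}^{x_3}A^{\eps,3})$ between two layers and use \eqref{VU}. This gives
\[
|\partial^s_Au_n|\le\frac1s\int_{ns}^{(n+1)s}|\partial_3U-\imath A^{\eps,3}U|\,dx_3+2Y_n+2Y_{n+1}.
\]
Combine this with Jensen's inequality, \eqref{ptV}, \eqref{ptU} and $1-|V|^2\le\eps Y$. We find
\[
\big(2\En(\{u_n\},\vec A^\eps)\big)^{1/2}\le\mathcal N^{1/2}+C\|Y\|_2+C\|Y\|_{L^2(D)},
\]
where
\[
\mathcal N=\|\hat Q-\hat A^\eps\|_2^2+\|Q^3-A^{\eps,3}\|^2_{L^2(D)} .
\]
By \eqref{Y} and Minkowski's inequality,
\begin{equation}\label{EN}
\big(2\,\Ex\,\En\big)^{1/2}\le(\Ex\,\mathcal N)^{1/2}+o(\ell).
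\end{equation}

The potential $\vec A^\eps$ is not random, so $\Ex\,\mathcal N$ is the sum of a squared mean and a variance. By \eqref{mean} and Lemma \ref{l:trace}, the squared mean is $\ell^2\|\vec v_\delta-\vec A\|_{L^2(D)}^2+o(\ell^2)$; the top layer contributes only $O(s\ell^2)$. By \eqref{var} and Fubini's theorem, the variance is at most
\[
\sum_km_k\int_{\R^3}\big(g_s|\hat q_k|^2+g|q_k^3|^2\big)dy,\qquad
g_s(y)=s\sum_{n=0}^N\int_\Omega\eta\big((\hat x,ns)-y\big)d\hat x .
\]
The Riemann sums $g_s$ converge uniformly to $g$ and are supported in a fixed compact set. On that set $\int|\vec q_k|^2\le C\ell$. So we may replace $g_s$ by $g$, with an error $o(\ell^2)$. Now \eqref{self}, \eqref{approx} and \eqref{EN} give
\begin{equation}\label{expected}
\limsup\ell^{-2}\,\Ex\,\En(\{u_n\},\vec A^\eps)\le e_\delta:=\frac12\|\vec v_\delta-\vec A\|^2_{L^2(D)}+\frac12\Psi_\theta(\vec v)+\frac\delta2 .
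\end{equation}

\emph{Step 4. The currents.} By \eqref{Y} and the Cauchy-Schwarz inequality, $\Ex\,Y=o(\ell)$ and $\Ex(Y|\vec Q|)=o(\ell^2)$ uniformly in $\overline D$. So \eqref{ptV}, \eqref{lln} and the uniform continuity of $\vec v_\delta$ give
\begin{equation}\label{cur1}
\Ex\|\hat j^\eps/\ell-\hat v_\delta\|_{L^1(D)}\to0 .
\end{equation}

Suppose that $s\ell\to0$. We have $(\imath U_n,U_{n+1})=\int_{ns}^{(n+1)s}(\imath U_n,\partial_3U)\,dx_3$. Between these two layers, $|U-U_n|\le\int_{ns}^{(n+1)s}|\partial_3U|\,dx_3$. With \eqref{VU}, this yields
\[
\Big|\frac{(\imath u_n,u_{n+1})}{s}-\frac1s\int_{ns}^{(n+1)s}(\imath U,\partial_3U)\,dx_3\Big|
\le2Y_n+2Y_{n+1}+\int_{ns}^{(n+1)s}|\partial_3U|^2dx_3 .
\]
The expected $\|\cdot\|_1$-norm of the right side is $o(\ell)+O(s\ell^2)=o(\ell)$. Since $\sigma\ell\to0$, \eqref{ptU} and \eqref{lln} give $\Ex\|(\imath U,\partial_3U)-\ell v_\delta^3\|_{L^1(D)}=o(\ell)$. Therefore
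\begin{equation}\label{cur2}
\Ex\|j^{\eps,3}/\ell-v^3_\delta\|_{L^1(D)}\to0 .
\end{equation}

\emph{Step 5. Choice of a realization.} Let $\mathcal D$ be the norm in \eqref{cur1}, plus the norm in \eqref{cur2} if $s\ell\to0$. Choose positive numbers $\omega_\eps\to0$ with $\Ex\,\mathcal D\le\omega_\eps^2$. By \eqref{expected}, the random variable $\ell^{-2}\En+\mathcal D/\omega_\eps$ has expectation at most $e_\delta+o(1)$. For each $\eps$, pick a realization at which it does not exceed its expectation. Both summands are nonnegative, so these realizations satisfy
\[
\limsup\ell^{-2}\En(\{u_n\},\vec A^\eps)\le e_\delta,\qquad\mathcal D\to0 .
\]
As $\delta\to0$, we have $\vec v_\delta\to\vec v$ in $L^2(D)$ and $e_\delta\to\mathcal E_\theta(\vec v,\vec A)$. A diagonal argument finishes the proof.
\end{proof}

\section{Construction of the magnetic potential}

We return to general $\lambda$. As in \cite{P}, given $\vec A\in K(\vec H_0)$, we set
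\begin{equation}\label{Aeps}
\vec A^\eps=\vec a[\vec H_{ex}]+\ell\big(\vec A-\vec a[\vec H_0]\big)\in K(\vec H_{ex}).
\end{equation}

\begin{lemma}\label{l:pot}
The potentials \eqref{Aeps} satisfy the second convergence in \eqref{conv}. Moreover, $\vec A^\eps/\ell\to\vec A$ in $H^1(D;\R^3)$, and
\[
\ell^{-2}\|\nabla\times\vec A^\eps-\vec H_{ex}\|^2_{L^2(\R^3)}=\|\nabla\times\vec A-\vec H_0\|^2_{L^2(\R^3)} .
\]
\end{lemma}

\begin{proof}
The sequence $(\vec A^\eps-\vec a[\vec H_{ex}])/\ell$ is constant and equal to $\vec A-\vec a[\vec H_0]$. This gives the first and last assertions. The second follows from $\vec A^\eps/\ell-\vec A=\vec a[\vec H_{ex}/\ell-\vec H_0]$ and \eqref{regime}.
\end{proof}

\section{Proof of Theorem 1: completed}

By the rescaling in Section 2, Theorems \ref{t:lower} and \ref{t:upper} hold for every $\lambda>0$.

\begin{proof}[Proof of Theorem 1]
Suppose that $\GLD(\{u_n^\eps\},\vec A^\eps)\le C_0\ell^2$. The fields $(\vec A^\eps-\vec a[\vec H_{ex}])/\ell$ are divergence-free, so the last term of \eqref{LD} bounds them in $\check H^1$. Along a subsequence the second convergence in \eqref{conv} holds, with $\vec A\in K(\vec H_0)$. It implies that $\vec A^\eps/\ell\rightharpoonup\vec A$ in $H^1(D)$ and that
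\begin{equation}\label{field}
\liminf\ell^{-2}\|\nabla\times\vec A^\eps-\vec H_{ex}\|_{L^2(\R^3)}^2\ge\|\nabla\times\vec A-\vec H_0\|^2_{L^2(\R^3)} .
\end{equation}
Theorem \ref{t:lower} then gives the compactness of all three components of the current.

To prove \eqref{liminf}, pass to a subsequence that realizes the lower limit and along which $j^{\eps,3}/\ell$ converges weakly, say to $v^3$. If $s\ell\to0$, Theorem \ref{t:lower}(b) and \eqref{field} bound the lower limit from below by $\mathcal F_\theta(\vec v,\vec A)\ge\mathcal G_\theta(\hat v,\vec A)$. This covers $\theta>0$, as well as the lower bound in the last part of the theorem. If $\theta=0$, Theorem \ref{t:lower}(a) and \eqref{field} give the bound $\mathcal G_0(\hat v,\vec A)$.

For the upper bound, suppose that $\mathcal F_\theta(\vec v,\vec A)<\infty$. Take $\vec A^\eps$ from \eqref{Aeps} and the order parameters from Theorem \ref{t:upper}. By Lemma \ref{l:pot},
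\[
\limsup\ell^{-2}\GLD(\{u_n^\eps\},\vec A^\eps)\le\mathcal F_\theta(\vec v,\vec A).
\]
The normalized currents are bounded in $L^{4/3}$ by Theorem \ref{t:lower}, so their convergence in $L^1$ implies weak convergence in $L^{4/3}$. This proves the upper bound in the last part of the theorem. Choosing $v^3$ optimal for $\mathcal G_\theta(\hat v,\vec A)$ gives \eqref{limsup} in every regime.
\end{proof}

\begin{proof}[Proof of Corollary 1]
By Proposition \ref{p:limit}, $(\hat v_0,\vec A_0)$ is the unique minimizer of $\mathcal G_\theta$. The upper bound shows that almost minimizers have energy at most $(\min\mathcal F_\theta+o(1))\ell^2$. By compactness and the lower bound, every subsequence has a further subsequence converging to this minimizer. Hence the whole sequence converges, and so do the normalized energies.

Theorem \ref{t:lower} gives $\liminf\ell^{-2}\En\ge\min_{v^3}\mathcal E_\theta((\hat v_0,v^3),\vec A_0)=\mathcal E_\theta(\vec v_0,\vec A_0)$. Since the total energies converge, the left side of \eqref{field} is a limit and equality holds. So the convergence in $\check H^1$ is strong. Consequently $\nabla\times(\nabla\times\vec A^\eps)/\ell\to\nabla\times(\nabla\times\vec A_0)$ in $H^{-1}(\R^3)$.

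To identify this limit, let $\vec B\in C_c^\infty(\R^3;\R^3)$ and write $\vec B=\vec B'+\nabla\phi$, with $\vec B'\in\check H^1$ divergence-free. Then
\[
\mathcal F_\theta(\vec v_0,\vec A_0+t\vec B)=\mathcal F_\theta(\vec v_0-t\nabla\phi,\vec A_0+t\vec B')\ge\mathcal F_\theta(\vec v_0,\vec A_0).
\]
Differentiating the left side at $t=0$ gives $\nabla\times(\nabla\times\vec A_0)=\Lambda(\vec v_0-\vec A_0)\one_D$. This proves \eqref{ampere}.

For exact minimizers, gauge invariance allows the same variation in \eqref{LD}. It shows that $\nabla\times(\nabla\times\vec A^\eps)$ is a measure supported in $\overline D$, of mass at most $C\|u\|_2(\|\hat\nabla_Au\|_2+\|\partial_A^su\|_2)\le C\ell$. Hence \eqref{ampere} also holds weakly in the sense of measures.
\end{proof}

\appendix
\section{Proof of Proposition \ref{p:dense}}

We use mollifiers shifted into the domain, as one does for Sobolev and $BV$ functions. Since $D$ is Lipschitz, $\overline D$ is covered by finitely many balls $B(x_k,R_k)$ with the following property. There are unit vectors $\nu_k$ and a number $c\in(0,1)$ such that
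\[
\overline B(x+t\nu_k,ct)\subset D\qquad\text{for all }x\in\overline D\cap B(x_k,2R_k)\text{ and all small }t>0 .
\]
Choose $\zeta_k\in C_c^\infty(B(x_k,R_k))$ with $\zeta_k\ge0$ and $\sum\zeta_k=1$ on $\overline D$. Let $\eta_{ct}$ be a standard mollifier supported in $\overline B(0,ct)$, and define
\[
T_t^kF(x)=\int_D\eta_{ct}(x+t\nu_k-y)F(y)\,dy,\qquad\vec v_t=\sum_kT_t^k(\zeta_k\vec v)\in C_c^\infty(\R^3;\R^3).
\]
The operators $T^k_t$ converge strongly to the identity on $L^2(D)$, so $\vec v_t\to\vec v$ in $L^2(D)$. They also act on finite measures in $D$, and they do not increase total variation.

For $x\in D$ and small $t$, the function $y\mapsto\eta_{ct}(x+t\nu_k-y)\zeta_k(y)$ belongs to $C_c^\infty(D)$. Hence, with $\xi=\nabla\times\vec v$,
\[
\nabla\times\vec v_t=\sum_kT_t^k(\zeta_k\xi)+\sum_kT_t^k(\nabla\zeta_k\times\vec v)\qquad\text{in }D .
\]
The second sum tends to $\sum_k\nabla\zeta_k\times\vec v=0$ in $L^2(D)$. The third component of the first sum has $L^1(D)$-norm at most $\sum_k\int\zeta_k\,d|\xi_3|=|\xi_3|(D)$. If $\theta>0$, the whole first sum likewise has $L^1(D)$-norm at most $|\xi|(D)$. Thus $\limsup\Psi_\theta(\vec v_t)\le\Psi_\theta(\vec v)$. Lower semicontinuity gives the reverse inequality. \qed

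\end{document}
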